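\documentclass{llncs}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sat}{\textsc{Sat}}
\newcommand{\PTime}{\textsc{PTime}}
\newcommand{\PSpace}{\textsc{PSpace}}
\newcommand{\e}{\mathbf{e}}

\title{The Complexity of Periodic Constraints\\ with Initial Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study formulas made of an initial condition and constraints that must hold at every point of $\Z^d$. They generalise clausal temporal formulas and the domino problem with a prescribed tile. We classify their satisfiability problem for all finite constraint languages with equality over finite domains. If the language has few subpowers, the problem is decidable in every dimension and is in \PTime{} for $d=1$. Otherwise it is \PSpace-complete for $d=1$ and undecidable for every $d\ge 2$.
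\end{abstract}

\section{Introduction}

This paper is about systems of constraints that are repeated at every point of $\Z^d$ and come with an initial condition fixing finitely many values. We ask for which constraint languages their satisfiability is decidable, and what it costs in the temporal case $d=1$.

Wang~\cite{Wang} showed that one cannot decide whether a set of tiles covers the plane with a prescribed tile at the origin, and Berger~\cite{Berger} removed the initial condition. Freedman~\cite{Freedman} compared periodic 2SAT and 3SAT, and Marathe \emph{et al.}~\cite{MHRS} studied periodic versions of Schaefer's Boolean problems. Chen~\cite{Chen} found two tractable classes of periodic constraints over arbitrary finite domains. In symbolic dynamics, our question is whether a pattern occurs in a subshift of finite type. Kitchens and Schmidt~\cite{KiS} proved this decidable for subshifts that are groups (see also~\cite{BeK}), and Salo and T\"orm\"a~\cite{ST} investigated subshifts with other algebraic structure. For the more general inputs given by automata, Cuvelier and Morvan~\cite{CM} obtained decidability exactly for the languages with finite duality. In temporal logic, Horn clauses are \PSpace-hard~\cite{ChenLin}, whereas Artale \emph{et al.}~\cite{AKRZ} placed binary clauses in NP, even with box operators. To our knowledge, the problem with initial conditions has not been classified over arbitrary finite domains, in any dimension.

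A \emph{language} $\Gamma$ is a finite set of relations on a finite set $A$. Given a finite set $P$ of variables, a \emph{site} is a pair $v=(p,g)\in P\times\Z^d$, and $v+h$ stands for $(p,g+h)$. A \emph{constraint} has the form $R(v_1,\dots,v_m)$, where $R$ is in $\Gamma$ or is equality. A \emph{formula} is an expression
\[
\varphi\ =\ \Psi\ \land\ \Box\Phi ,
\]
where $\Psi$ assigns values in $A$ to finitely many sites and $\Phi$ is a finite set of constraints. Vectors are written in unary. A \emph{model} of $\varphi$ is a map $x\colon P\times\Z^d\to A$ that extends $\Psi$ and satisfies all \emph{translates} $R(v_1+h,\dots,v_m+h)$, $h\in\Z^d$, of the constraints in $\Phi$. We denote the satisfiability problem by $\Sat_d(\Gamma)$.

A \emph{polymorphism} of $\Gamma$ is an operation on $A$ that preserves its relations coordinatewise. We say that $\Gamma$ has \emph{few subpowers} if, for some $k\ge3$, it has a polymorphism $t$ of arity $k+3$ such that
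\begin{equation}\label{par}
t(x,x,y;\ y,\dots,y,z,y,\dots,y)=y,\qquad t(y,x,x;\ y,\dots,y,z)=y,
\end{equation}
where $z$ in the first identity may occupy any of the first $k-1$ places after the semicolon. This is equivalent to the usual definition by edge operations~\cite{BIMMVW,KS}. Examples are binary clauses, linear equations, and all relations preserved by a near-unanimity or Mal'cev operation. Our results are collected in Table~\ref{tab}.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.3}\setlength{\tabcolsep}{8pt}
\begin{tabular}{lcc}\toprule
language $\Gamma$ & $d=1$ & $d\ge2$\\\midrule
few subpowers & \PTime{} {\scriptsize[Th.~\ref{th:ptime}]} & decidable {\scriptsize[Th.~\ref{th:dec}]}\\
all others & \PSpace-complete {\scriptsize[Th.~\ref{th:pspace}]} & $\Pi^0_1$-complete {\scriptsize[Th.~\ref{th:undec}]}\\\bottomrule
\end{tabular}\\[6pt]
\caption{The complexity of $\Sat_d(\Gamma)$.}\label{tab}
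\end{table}

The main contribution is the last column. Its dividing line is not that of the ordinary constraint satisfaction problem, since Horn clauses lie on the hard side. Decidability for groups comes from the density of periodic models, but that argument is unavailable here: if $p$ implies `$p$ at the next moment', then no periodic model has $p$ false at $0$ and true at $1$.

Our starting point is the idea behind the upper bound of Artale \emph{et al.}~\cite{AKRZ}. A consequence of binary clauses is a chain of implications, so the distances over which it acts are recognised by an automaton and form arithmetic progressions. In Section~\ref{sec:binary} we show that, with few subpowers, all consequences of `non-abelian' type travel along trees with fewer than $k$ leaves, to which the same idea applies. Section~\ref{sec:abelian} eliminates the `abelian' part by an argument in the style of Gr\"obner bases. The two steps alternate along congruences, a division also used by Bulatov~\cite{Bulatov}. In Section~\ref{sec:lower} we mark arithmetic progressions, as in the lower bound of~\cite{AKRZ}, and use the marks to steer a machine.

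\section{Algebras with Few Subpowers}\label{sec:alg}

An algebra is \emph{idempotent} if $f(x,\dots,x)=x$ for all its operations $f$; the classes of its congruences are then subuniverses. We write $0$ for the equality congruence and $\alpha\prec\beta$ for a \emph{cover} in the congruence lattice; $\beta$ is an \emph{atom} if $0\prec\beta$. \emph{Polynomials} are unary unless stated otherwise. Recall that $(c,c')$ belongs to the congruence generated by $(a,b)$ iff $c$ and $c'$ are joined by a chain of pairs $\{f(a),f(b)\}$, with $f$ a polynomial. We use the following theorem.
\begin{description}
\item[(A$_1$)] An algebra with an operation satisfying~\eqref{par} generates a congruence modular variety. Conversely, if the idempotent polymorphisms of a language generate a congruence modular variety, then the language has few subpowers~\cite{Barto,BIMMVW,KS}.
\end{description}
Until Section~\ref{sec:lower}, we fix $t$ and $k$ as in~\eqref{par}. All algebras are finite members of the variety generated by $\mathbf A=(A,t)$, and so they are idempotent. They have the following standard properties.
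\begin{description}\itemsep=2pt
\item[(A$_2$)] The commutator $[\alpha,\beta]$ of congruences is monotone and is contained in $\alpha\land\beta$. For a surjective homomorphism $\pi$ we have $\pi[\alpha,\beta]=[\pi\alpha,\pi\beta]$, where $\pi\alpha$ is the congruence generated by the image of $\alpha$. A cover $\alpha\prec\beta$ is called \emph{abelian} if $[\beta,\beta]\le\alpha$. Perspective covers are both abelian or both non-abelian~\cite{FM}.
\item[(A$_3$)] There is a term $\delta$ with $\delta(x,x,y)=y$ such that, whenever $[\beta,\beta]=0$, each $\beta$-class is an abelian group, with any chosen element as zero, on which $\delta(x,y,z)=x-y+z$. Polynomials mapping the class into itself are affine on it~\cite{FM}.
\item[(A$_4$)] For every prime $q>|A|$, there is a \emph{cyclic} term, that is, a term $c$ with $c(x_1,\dots,x_q)=c(x_2,\dots,x_q,x_1)$~\cite{BK}.
\item[(A$_5$)] Call a polynomial \emph{flat} if it maps $\kappa'$ into $\kappa$ for every non-abelian cover $\kappa\prec\kappa'$. If $\alpha\prec\beta$ is abelian and $(a,b)\in\beta\setminus\alpha$, then $(f(a),f(b))\notin\alpha$ for some flat $f$.
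\end{description}
The last fact comes from tame congruence theory~\cite{HM}. By Theorem~2.8 there, some $f$ with $(f(a),f(b))\notin\alpha$ has an $(\alpha,\beta)$-minimal set as its range. This set has an empty tail (Theorem~8.5), so the algebra induced on it is nilpotent (Chapter~4). It therefore contains no minimal set of a non-abelian cover, as such a set has two elements on which a binary polynomial is a semilattice operation. Hence $f$ is flat.

In dimension one, a bound on chains of subuniverses is all we need.

\begin{theorem}\label{th:ptime}
If $\Gamma$ has few subpowers, then $\Sat_1(\Gamma)$ is in \PTime.
\end{theorem}
\begin{proof}
A \emph{fork} of $B\subseteq A^n$ is a triple $(i,a,b)$ such that two tuples of $B$ agree before coordinate $i$ and have $a$ and $b$ at $i$. Two distinct nested subuniverses of $\mathbf A^n$ differ in their forks or in a projection onto at most $k-1$ coordinates~\cite{BIMMVW}. So the length of a chain of subuniverses is bounded by a polynomial $\ell(n)$.

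Let $F=P\times[-m,m]$ contain the sites of $\varphi$. Let $Z_j\subseteq A^F$ consist of the assignments that extend to a solution of the translates of $\Phi$ by $0,\dots,j$. These sets are decreasing subuniverses, and $Z_j$ determines $Z_{j+1}$. Thus they are constant from $j=\ell(|F|)$ on. The same holds to the left. It follows that $\varphi$ is satisfiable iff $\Psi$ is consistent with the translates by $|h|\le\ell(|F|)$. This is an ordinary constraint satisfaction instance of polynomial size, which is solvable in polynomial time by~\cite{IMMVW}.\qed
\end{proof}

\section{Binary Constraints and Arithmetic Progressions}\label{sec:binary}

A \emph{tile system} consists of an algebra $T$ and subuniverses $H_1,\dots,H_d$ of $T^2$. Its \emph{quotient} by a congruence $\nu$ consists of $T/\nu$ and the images of the $H_i$. A \emph{network} is a finite directed multigraph with edges labelled by $1,\dots,d$. A \emph{solution} maps the vertices to $T$ and each $i$-edge into $H_i$. A network is \emph{full} if each vertex takes each value of $T$ in some solution.

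A network $M$ is \emph{over} $N$ if it comes with a label-preserving homomorphism to $N$. The preimages of a vertex are its \emph{copies}. Solutions of $N$ pull back to $M$, so $M$ is full whenever $N$ is. We treat the \emph{grid} $\Z^d$, with $i$-edges $(g,g+\e_i)$, as an infinite network, and call its solutions \emph{tilings}. A \emph{tree} is a network whose underlying undirected graph is a tree.

A tile system is \emph{tree-consistent} if, for any tree over the grid, any set of at most $k-1$ copies of one grid point and any $a\in T$, some solution gives the value $a$ to all these copies.

\begin{lemma}[checking trees]\label{l:check}
Tree-consistency is decidable.
\end{lemma}
\begin{proof}
First check the necessary condition that both projections of each $H_i$ equal $T$. Leaves other than the chosen copies can then be deleted. What remains is a union of paths between chosen or branching vertices, arranged in one of finitely many shapes.

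A path is a word $w$ over $\{\pm\e_1,\dots,\pm\e_d\}$. It has a displacement, which is the sum of its letters, and a relation $R_w\subseteq T^2$, which is the composition of the corresponding $H_i$ and $H_i^{-1}$. For each $R$, a finite automaton recognises $\{w\mid R_w=R\}$. By Parikh's theorem~\cite{Parikh}, the displacements of these words form a computable finite union of multidimensional arithmetic progressions.

Now list the shapes, with a relation on each path, in which some $a$ cannot be given to all the chosen vertices. For each of them, test whether the displacements can be selected so that the chosen vertices have the same position. This amounts to solving linear Diophantine equations over $\N$.\qed
\end{proof}

The aim of this section is the following criterion.

\begin{theorem}\label{th:lift}
Let $\nu$ be a congruence of $T$ that is reached from $0$ by a chain of non-abelian covers. Suppose the tile system is tree-consistent and every element of $T/\nu$ occurs in a tiling of the quotient. Then every element of $T$ occurs in a tiling.
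\end{theorem}

For the next two lemmas, fix a full network $N$, a set $Z$ of its vertices, a non-abelian cover $\alpha\prec\beta$ of $T$, and $a\in T$. Assume that $N$ has a solution $z$ mapping $Z$ into the class $a/\beta$. A \emph{pin} in a network over $N$ is the requirement that a given copy of a vertex of $Z$ take its value in $a/\alpha$. The first lemma adapts the analysis of critical relations by Kearnes and Szendrei~\cite{KS}.

\begin{lemma}[few pins]\label{l:helly}
A set of pins in a network over $N$ is satisfiable if each of its subsets of size at most $k-1$ is.
\end{lemma}
\begin{proof}
Suppose not. Relax the pins, by deleting them or replacing $a/\alpha$ with $a/\beta$, for as long as they stay unsatisfiable. Some number $m\ge k$ of them remain, the $i$th requiring a class $a_i=a/\theta_i$ with $\theta_i\in\{\alpha,\beta\}$. Because of $z$, we may assume that $\theta_1=\alpha$.

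The values of solutions at these vertices form a subuniverse $Q$ of $\prod_i T/\theta_i$, which projects onto each factor and misses $\bar a=(a_1,\dots,a_m)$. For each $i$, it contains a tuple $\bar a^i$ that differs from $\bar a$ only in coordinate $i$. As the first pin cannot be relaxed, we can choose $\bar a^1$ with a first coordinate $b$ such that $(a_1,b)$ generates the atom $\beta/\alpha$.

Extend $Q$ to a maximal subuniverse $\rho$ that misses $\bar a$, and let
\[
\rho'=\{(c',\bar v)\mid (c',\bar u),\,(c,\bar u),\,(c,\bar v)\in\rho\text{ for some }c,\bar u\}.
\]
This is a subuniverse containing $\rho$. If $\bar a=(a_1,\bar v)$ belonged to $\rho'$, then~\eqref{par} would give
\[
\bar a=t\bigl((a_1,\bar u),(c,\bar u),(c,\bar v);\ \bar a^2,\dots,\bar a^k,\bar a^1\bigr)\in\rho .
\]
So $\rho'=\rho$. It follows that $\gamma=\{(c,c')\mid (c,\bar u),(c',\bar u)\in\rho\text{ for some }\bar u\}$ is a congruence, and that $\rho$ is closed under changing the first coordinate within its $\gamma$-class.

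For $j=2,3$, let $\lambda_j$ be the congruence of $\rho$ that relates tuples agreeing outside coordinates $1$ and $j$. Let $\pi$ be the first projection. Since $(\bar a^1,\bar a^j)\in\lambda_j$, we have $\pi\lambda_j\ge\beta/\alpha$. By \textbf{(A$_2$)},
\[
\beta/\alpha=[\beta/\alpha,\beta/\alpha]\le\pi[\lambda_2,\lambda_3]\le\pi(\lambda_2\land\lambda_3)=\gamma .
\]
Thus $\bar a^1\in\rho$ implies $\bar a\in\rho$, a contradiction.\qed
\end{proof}

The second lemma is modelled on Kozik's treatment of absorbing subuniverses~\cite{Kozik}. The class $a/\alpha$ need not be absorbing, so we give a proof based on Lemma~\ref{l:helly}.

\begin{lemma}[trees suffice]\label{l:trees}
If every set of pins in every tree over $N$ is satisfiable, then $N$ has a solution mapping $Z$ into $a/\alpha$.
\end{lemma}
\begin{proof}
Take a network over $N$, a set of pins in it and a copy of a vertex $u$. The set of values of that copy, in solutions satisfying the pins, is called \emph{definable at $u$}. Definable sets are subuniverses. A \emph{restriction} requires a copy of $u$ to take its value in a set definable at $u$. It can be imposed by attaching the defining network to that copy, so restrictions define no new sets. Moreover:
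\begin{description}
\item[(H)] a set of restrictions in a network over $N$ is satisfiable if any $k-1$ or fewer of them are.
\end{description}
Indeed, any $k-1$ pins come from at most $k-1$ attached networks, and a solution extends to the other attached networks because they are full. So Lemma~\ref{l:helly} applies.

Consider families $B=(B_u)_{u\in N}$ with $B_u$ definable at $u$ and $B_u\subseteq a/\alpha$ for $u\in Z$. A solution is \emph{in $B$} if it maps the copies of each $u$ into $B_u$. By assumption, there is a family such that every tree over $N$ has a solution in it. Let $B$ be a minimal one.

\smallskip\noindent\emph{Step 1: in a tree over $N$, a copy of $u$ takes every value of $B_u$ in some solution in $B$.}
The values it takes form a definable set $B'_u\subseteq B_u$. We can attach this tree to all copies of $u$ in any other tree. So trees remain solvable when $B_u$ is replaced with $B'_u$, and $B'_u=B_u$ by minimality.

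\smallskip\noindent\emph{Step 2: no non-empty proper subset of $B_u$ is definable at $u$.}
Call $(u,C)$ a \emph{proper pair} if $C$ is such a subset, and suppose one exists. A \emph{branch} $\sigma$ is a tree over $N$ with a root and some marked vertices, the latter being copies of a single vertex. Let $\sigma(Y)$ be the set of root values of solutions in $B$ that map the marked vertices into $Y$. Define $\sigma^+(Y)$ likewise, but using all solutions. Branches are composed by attaching a copy of one, by its root, to each marked vertex of the other. This composes both operators.

Say that $(u,C)$ \emph{leads to} $(w,D)$ if $D=\sigma(C)$ for a branch whose root is a copy of $w$ and whose marked vertices are copies of $u$. This is a preorder on the finite set of proper pairs. Choose $(u,C)$ so that every proper pair it leads to leads back to it. Let $\mathcal C$ consist of all $D$ such that $(u,C)$ leads to the proper pair $(u,D)$, and let $U=\bigcup\mathcal C$.

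By the minimality of $B$, some tree has no solution in $B$ that maps the copies of $u$ into $C$. Take a minimal set of copies for which this is so, make one of them the root and mark the others. We obtain a set $C'\in\mathcal C$ disjoint from $C$.

For each $D\in\mathcal C$, choose branches with $\sigma_D(C)=D$ and $\sigma'_D(D)=C$. Compose all the $\sigma'_D\sigma_D$, and let $\tau$ be a power of the result for which $\tau(\tau(Y))=\tau(Y)$ for all $Y$. Then $\tau(C)=C$. Since $N$ is full, $Y\subseteq\sigma^+(Y)$ for each of the factors $\sigma$. Together with $D\subseteq\sigma_D^+(C)$, this gives $U\subseteq\tau^+(C)$. We claim that
\begin{equation}\label{disj}
\tau(U)\cap C'=\emptyset .
\end{equation}
Suppose otherwise. The branch $\tau^{k+1}$ consists of $k+1$ layers of copies of $\tau$, numbered towards the root. Restrict its root to $C'$, its marked vertices to $C$, and every vertex to its set in $B$. These restrictions are unsatisfiable, as $\tau^{k+1}(C)=C$. However, for each $j\le k$ we can build a solution by using
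\begin{itemize}
\item an element of $\tau^{k+1-j}(U)\cap C'=\tau(U)\cap C'$ above layer $j$,
\item the inclusion $U\subseteq\tau^+(C)$ in layer $j$, and
\item the equality $\tau^{j-1}(C)=C$ below layer $j$.
\end{itemize}
It violates restrictions only at vertices of layer $j$ that are neither roots nor marked vertices of the copies of $\tau$ in that layer. These $k$ sets of vertices are disjoint. So any $k-1$ restrictions are satisfiable, contrary to \textbf{(H)}. This proves~\eqref{disj}.

Now remove marks from $\tau$ for as long as~\eqref{disj} holds. By Step~1, some marked vertex $s$ remains. There is a solution in $B$ with the root in $C'$ and every marked $s'\ne s$ in some $D_{s'}\in\mathcal C$. Let $D$ be the set of values at $s$ of all solutions in $B$ with the root in $C'$ and each $s'$ in this $D_{s'}$. Then $D$ is non-empty and disjoint from $U$. By attaching the branches that produce $C'$ and the $D_{s'}$ from $C$, we see that $D\in\mathcal C$. So $D\subseteq U$, which is impossible.

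\smallskip\noindent\emph{Step 3: every network $M$ over $N$ has a solution in $B$.}
We use induction on the number of edges, the case without edges being trivial. Detach an edge from one of its ends $w$, a copy of $u$, and give it a new end $w'$. The resulting network $M^*$ has a solution in $B$, by the induction hypothesis and Step~1. Let $E$ be the set of pairs $(x(w),x(w'))$, for solutions $x$ of $M^*$ in $B$. By Step~2, both projections of $E$ equal $B_u$. So $E$ contains a closed walk, say of length $L$.

Take a prime $q>\max(|A|,k+L)$. Join $q$ copies of $M^*$ into a ring, identifying $w'$ in each with $w$ in the next, and restrict all vertices to their sets in $B$. Any $k-1$ of these restrictions lie within a set of copies of $M^*$ whose size is a multiple of $L$. In these copies we follow the closed walk. In the others we keep the current value, using a solution pulled back from the full network $N$. By \textbf{(H)}, the ring has a solution in $B$.

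We thus have solutions $x_1,\dots,x_q$ of $M^*$ in $B$ with $x_i(w')=x_{i+1}(w)$, the indices taken modulo $q$. The cyclic term from \textbf{(A$_4$)} turns them into a solution in $B$ with equal values at $w$ and $w'$. This is a solution of $M$.

Taking $M=N$ completes the proof.\qed
\end{proof}

Abelian covers are handled by a polynomial that discards the non-abelian ones.

\begin{lemma}[flat polynomials]\label{l:flat}
Let $\pi_1,\pi_2\colon S\to S'$ be surjective homomorphisms, $\beta$ an abelian atom of $S'$, and $z\in S$. Then $S$ has a flat polynomial that induces, via $\pi_i$, the identity on the $\beta$-class of $\pi_i(z)$, for both $i=1,2$.
\end{lemma}
\begin{proof}
Fix $i$, and let $M_i$ be this class, viewed as a group with zero $o=\pi_i(z)$. By \textbf{(A$_3$)}, the polynomials of $S$ that fix $z$ induce a ring $R$ of endomorphisms of $M_i$, with addition and subtraction given by $\delta$. The flat ones induce a two-sided ideal $I$.

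Suppose a polynomial $f$ of $S$ induces a map $g$ with $g(o)\in M_i$. Then $x\mapsto\delta(f(x),f(z),z)$ fixes $z$ and induces $g-g(o)$ on $M_i$. It is flat if $f$ is. Also, every polynomial of $S'$ is induced by one of $S$.

We claim that $I=R$. This is trivial if $M_i=\{o\}$, so take any $a\in M_i\setminus\{o\}$. As $(o,a)$ generates $\beta$, every element of $M_i$ is joined to $o$ by a chain of pairs $\{g(o),g(a)\}$, and so belongs to $Ra$. Thus $M_i$ is a faithful simple module over the finite ring $R$, whence $R$ is a simple ring. By \textbf{(A$_5$)}, some flat polynomial induces a map $g$ with $g(o)\ne g(a)$. This pair also generates $\beta$, so a further polynomial maps it to two distinct elements of $M_i$. Hence $I\ne0$, which proves the claim.

Let $f_i$ be a flat polynomial that fixes $z$ and induces the identity on $M_i$. Then $x\mapsto\delta(f_1(x),f_1(f_2(x)),f_2(x))$ is flat and induces the identity on both $M_1$ and $M_2$.\qed
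\end{proof}

\noindent\emph{Proof of Theorem~\ref{th:lift}.}
By compactness, it suffices to show that every network $M$ over the grid is full. We use induction on the number of edges. Isolated vertices can be ignored. Let $a\in T$, and let $v$ be an end of some edge. Detach the edge from $v$ and give it a new end $v'$. The resulting network $N$ is full, by the induction hypothesis and because both projections of each $H_i$ equal $T$. We need a solution of $N$ with the value $a$ at both $v$ and $v'$.

Extend the given chain from $0$ to $\nu$ to a maximal chain of congruences, and descend along it from $T^2$. Suppose that $\alpha\prec\beta$ is the next cover and that a solution $z$ of $N$ maps $Z=\{v,v'\}$ into $a/\beta$. We find a solution mapping $Z$ into $a/\alpha$.

If the cover is non-abelian, consider a tree over $N$. All of its pins are at copies of the same grid point, so any $k-1$ of them are satisfiable by tree-consistency. Lemmas~\ref{l:helly} and~\ref{l:trees} then give the required solution.

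If the cover is abelian, then $\nu\le\alpha$. Let $S$ be the algebra of solutions of $N$. Apply Lemma~\ref{l:flat} to $z$, the atom $\beta/\alpha$ and the two maps $S\to T/\alpha$ given by $v$ and $v'$. The resulting polynomial $f$ acts at each vertex $w$ as a polynomial $f_w$ of $T$, and $(f_w,f_{w'})$ preserves $H_i$ for each $i$-edge $(w,w')$. As $N$ is full, each $f_w$ is flat. After replacing $f$ with a power, we may assume that each $f_w$ is constant on the $\nu$-classes.

By assumption, $N$ has a solution $y$ in the quotient system with $y(v)=y(v')=a/\nu$. Let $x(w)$ be the value of $f_w$ on the class $y(w)$. For each $i$-edge, the two classes have representatives forming a pair in $H_i$, so $x$ is a solution of $N$. Finally, $x(v)=f_v(a)$ and $x(v')=f_{v'}(a)$ belong to $a/\alpha$.\qed

\section{Abelian Congruences and Decidability}\label{sec:abelian}

For the induction we need more general formulas. Each variable $p$ now ranges over its own algebra $A_p$, which is a quotient of a subalgebra of $\mathbf A$. A constraint may use any subuniverse of the appropriate product, given as a table. The next proof follows Buchberger's criterion for Gr\"obner bases. Forks were combined with well-quasi-orders in a similar way by Aichinger \emph{et al.}~\cite{AMM}.

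\begin{lemma}[elimination]\label{l:elim}
Let $\mu_p$ be a congruence of $A_p$ with $[\mu_p,\mu_p]=0$, for each $p$. From a formula $\varphi$ one can compute finitely many formulas over the algebras $A_p/\mu_p$ such that $\varphi$ is satisfiable iff one of them is.
\end{lemma}
\begin{proof}
We first move to $\N^{2d}$, using the map $(g,g')\mapsto g-g'$ onto $\Z^d$. Replace each site of $\varphi$ with a preimage, and add to $\Phi$ the equalities between $(p,0)$ and $(p,\e_i+\e_{d+i})$, for all $p$ and $i\le d$. Let $X$ be the set of maps on $P\times\N^{2d}$ that satisfy all translates of $\Phi$ by $\N^{2d}$. These maps correspond exactly to the models of the original $\Box\Phi$.

Write $x^h$ for the map $v\mapsto x(v+h)$, and $\bar x$ for $x$ modulo the $\mu_p$. Order the sites by the sum of their coordinates, then lexicographically, then by their variable. Each site has finitely many predecessors, and $u<v$ implies $u+h<v+h$.

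Given $n$, let $W=P\times\{0,\dots,n\}^{2d}$, and let $\omega$ be the largest site of $W$. Let $v^*\in W$ be the result of reducing to $n$ all coordinates of $v$ that exceed $n$. Take finite sets of sites $U$ and $U'$ such that $U$ contains all sites $\le\omega$, and $U'\supseteq U+h$ whenever $u+h\le\omega$ for some $u\in W$. Take finitely many translates of $\Phi$, and let $Q$ and $Q'$ be the projections of their solution set onto $U$ and $U'$. These are subuniverses containing $X|_U$ and $X|_{U'}$.

A \emph{rule} is a pair $(u,h)\in W\times\N^{2d}$, and its \emph{head} is $u+h$. We say that $x$ \emph{obeys} the rule \emph{relative to} $y$ if some $q\in Q$ agrees with $x^h$ on the sites $\le u$ and satisfies $\bar q=y^h|_U$. This involves the values of $x$ only up to the head. We call our choices a \emph{certificate} if the following decidable conditions hold:
\begin{description}
\item[(C$_1$)] all sites of $\varphi$ are $\le\omega$, and every $q\in Q$ satisfies $\Phi$;
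\item[(C$_2$)] every $q\in Q'$ obeys all rules with heads $\le\omega$ relative to $\bar q$;
\item[(C$_3$)] if $v\in W$, $y\in\overline{Q'}$, and an assignment $x$ to the sites $<v$ obeys all rules with heads $<v$ relative to $y$, then $x$ extends to some $q\in Q'$ with $\bar q=y$.
\end{description}

\noindent\emph{A certificate exists.} Let $F_v$ be the set of pairs $(s(v),s'(v))$ such that $s,s'\in X$ agree before $v$ and $\bar s=\bar s'$. Since $X$ is closed under $x\mapsto x^h$, we have $F_{v+h}\subseteq F_v$. By Dickson's lemma, if $n$ is large then $F_v=F_{v^*}$ for all $v$. By compactness, if $U$ is large then the sets $F_u$, for $u\in W$, do not change when $X$ is replaced with $X|_U$ in their definition. Again by compactness, enough translates give $Q=X|_U$ and $Q'=X|_{U'}$. Conditions \textbf{(C$_1$)} and \textbf{(C$_2$)} are now clear.

For \textbf{(C$_3$)}, start with any $x'\in X$ such that $\bar x'|_{U'}=y$. We correct $x'$ at the sites $w<v$ in increasing order, without changing $\bar x'$. Suppose that $x'$ agrees with $x$ before $w$. The rule $(w^*,h)$ with head $w$ provides some $q\in Q$ for $x$. Comparing $q$ with $(x')^h|_U$ shows that $(x'(w),x(w))\in F_{w^*}=F_w$. Let $s,s'\in X$ witness this membership in $F_w$. By \textbf{(A$_3$)}, the element $\delta(s',s,x')$ of $X$ agrees with $x$ up to and including $w$, and has the same quotient as $x'$.

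\smallskip\noindent\emph{A certificate allows lifting.} Suppose $y^h|_{U'}\in\overline{Q'}$ for all $h$, and $q\in Q'$ satisfies $\bar q=y|_{U'}$. We construct $x$ that agrees with $q$ up to $\omega$ and obeys all rules relative to $y$. The rules with heads $\le\omega$ are covered by \textbf{(C$_2$)}.

Let $v>\omega$, and suppose $x$ is defined before $v$ and obeys the rules with heads $<v$. Write $v=v^*+h$. Then $x^h$ obeys the rules with heads $<v^*$ relative to $y^h$. By \textbf{(C$_3$)}, its restriction to the sites $<v^*$ extends to some $q'\in Q'$ with quotient $y^h|_{U'}$. Put $x(v)=q'(v^*)$. If a rule $(u,g)$ has head $v$, then $u$ is coordinatewise at most $v^*$, so $g=h+h'$ with $u+h'=v^*$. By \textbf{(C$_2$)}, $q'$ obeys $(u,h')$, and hence $x$ obeys $(u,g)$.

The rules $(\omega,h)$ and \textbf{(C$_1$)} imply that $x\in X$.

\smallskip
To finish, search for a certificate. For each $q\in Q'$ extending $\Psi$, output the formula with initial condition $\bar q$ and the single constraint $\overline{Q'}$, with the sites mapped back to $\Z^d$. Omit $q$ if this gives some site two initial values. The quotient of a model of $\varphi$ satisfies one of these formulas. Conversely, a model of one of them pulls back to some $y$ as above, and lifts to a model of $\varphi$.\qed
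\end{proof}

\begin{theorem}\label{th:dec}
If $\Gamma$ has few subpowers, then $\Sat_d(\Gamma)$ is decidable for every $d$.
\end{theorem}
\begin{proof}
List the quotients of subalgebras of $\mathbf A$, up to isomorphism, in order of non-decreasing size. The \emph{rank} of a formula is the last position in this list occupied by one of its algebras. We decide satisfiability by induction on the rank; formulas over one-element algebras are trivial. Let $D$ be the algebra at the current position, identify it with its isomorphic copies, and let $\mu$ be an atom of $D$.

If $\mu$ is abelian, apply Lemma~\ref{l:elim} with $\mu_p=\mu$ when $A_p=D$, and $\mu_p=0$ otherwise. The resulting formulas have smaller rank.

Suppose $\mu$ is non-abelian. Let $F=P\times[-m,m]^d$, with $m\ge1$, contain the sites of $\varphi$. For $n=m,m+1,\dots$, let $T$ be the projection onto $F$ of the assignments on $P\times[-n,n]^d$ that satisfy all translates of constraints lying in this box. Let $H_i$ consist of the pairs $(a,b)\in T^2$ with $a(u+\e_i)=b(u)$ whenever $u,u+\e_i\in F$. Every tiling of this system glues into a model of $\Box\Phi$. If no element of $T$ extends $\Psi$, we reject.

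Otherwise, let $T_u$ be the projection of $T$ onto $u\in F$. Put $\mu_u=\mu$ if $T_u=D$, and $\mu_u=0$ otherwise. Let $\nu$ be the intersection of the preimages of the $\mu_u$ in $T$. Replacing the $\mu_u$ with $0$ one at a time gives a chain from $\nu$ down to $0$. Each proper step is perspective to the preimage of some $0\prec\mu_u$. So it is a cover, by modularity, and is non-abelian, by \textbf{(A$_2$)}.

Both hypotheses of Theorem~\ref{th:lift} can be tested. For tree-consistency we use Lemma~\ref{l:check}. The occurrence of an element of $T/\nu$ in a tiling is expressed by a formula of smaller rank, with one variable over $T_u/\mu_u$ for each $u\in F$. If both tests succeed, then every element of $T$ occurs in a tiling, and we accept. If not, we proceed to $n+1$.

By compactness, for large $n$ the set $T$ consists exactly of the restrictions to $F$ of the models of $\Box\Phi$. Then every element of $T$ occurs in a tiling, and so both tests succeed unless we have already rejected. Thus the procedure terminates.\qed
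\end{proof}

\section{Languages without Few Subpowers}\label{sec:lower}

A \emph{coset graph} has vertex set $S\times\Z^d$, for a finite set $S$ of states, and is given by finitely many \emph{edge rules} $(s,s',h,c+K)$. Here $K$ is a subgroup of $\Z^d$, presented by generators, and the rule joins $(s,g)$ to $(s',g+h)$ for all $g\in c+K$. Edges are undirected. The next lemma uses a failure of modularity, in the manner of the pentagons of Bova \emph{et al.}~\cite{BCV}.

\begin{lemma}[coset graphs]\label{l:coset}
If $\Gamma$ does not have few subpowers, then the problem whether two given vertices of a coset graph are disconnected reduces to $\Sat_d(\Gamma)$ in polynomial time.
\end{lemma}
\begin{proof}
Let $\mathbf B$ be the algebra of idempotent polymorphisms of $\Gamma$. By \textbf{(A$_1$)}, its variety is not congruence modular. Let $\mathbf F\le\mathbf B^{A^2}$ be the free algebra of this variety on generators $0$ and $1$. Let $\gamma$ be the congruence of $\mathbf F^2$ generated by the pair $((0,0),(0,1))$. It relates only pairs with equal first components. Define a subuniverse $G$ of $\mathbf F^3$ by
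\[
G(r,m,m')\quad\text{iff}\quad (r,m)\mathrel\gamma(r,m').
\]
For each $r$, the relation $G(r,\cdot,\cdot)$ is an equivalence, and $G(0,0,1)$ holds.

We claim that $G(1,0,1)$ fails. By idempotence, $\mathbf F^2$ is generated by $(0,0)$, $(0,1)$, $(1,0)$ and $(1,1)$. So a chain from $(1,0)$ to $(1,1)$ would give terms $f_j$ with $f_j(x,x,x,y,y)=y$ such that the pairs $\{f_j(x,x,y,x,y),\,f_j(y,x,y,x,y)\}$ join $x$ to $y$. These identities imply $x=y$ once each $f_j$ is assumed independent of its first argument. In the terminology of Dent \emph{et al.}~\cite{DKS}, their derivative is inconsistent. By the main theorem of that paper, the variety would then be congruence modular.

For each edge rule $(s,s',h,c+K)$, take a fresh variable $r$ over $\mathbf F$. Give $(r,c)$ the initial value $1$, and equate $(r,0)$ with $(r,g)$ for each generator $g$ of $K$. Take a variable $m_s$ for each state, and for the rule above add the constraint
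\[
G\bigl((r,0),(m_s,0),(m_{s'},h)\bigr).
\]
Give the sites corresponding to the two given vertices the initial values $0$ and $1$; we may assume that these vertices are distinct.

In a model, $r$ equals $1$ on $c+K$. So adjacent vertices have $G(1,\cdot,\cdot)$-equivalent values, and the given vertices are disconnected. Conversely, suppose they are disconnected. Let each $r$ be $1$ on its coset and $0$ elsewhere. Let the $m_s$ be $0$ on the component of the first vertex and $1$ elsewhere. This is a model.

It remains to replace each variable with $|A|^2$ variables over $A$. The relation $G$ is preserved by $\mathbf B$, so it is definable from $\Gamma$, equality and constants by conjunction and existential quantification~\cite{Geiger}. Each use of this definition gets fresh variables for its quantifiers. A constant is represented by a variable with the given initial value at $0$ that is equated with its shifts by $\e_1,\dots,\e_d$.\qed
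\end{proof}

In both applications we simulate a deterministic process. Undirected edges do no harm, because two configurations are connected iff their forward runs meet.

\begin{theorem}\label{th:undec}
If $\Gamma$ does not have few subpowers and $d\ge2$, then $\Sat_d(\Gamma)$ is $\Pi^0_1$-complete.
\end{theorem}
\begin{proof}
Membership follows from compactness. For hardness it suffices to take $d=2$, as vectors can be padded with zeros. Take a two-counter machine that starts with empty counters and empties them before halting, and encode counter values $i,j$ by $n=2^i3^j$~\cite{Minsky}. A step then depends only on the state $s$ and the residue $\ell$ of $n$ modulo $6$. It leads from $(s,n)$ to $(s',an/b)$, where $a,b\in\{1,2,3\}$ and $b$ divides $n$.

We represent $(s,n)$ by the vertex $(s,(n,0))$. For each pair $(s,\ell)$ with such a step, take fresh states $u$ and $u'$, and join
\begin{itemize}
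\item $(s,(n,0))$ to $(u,(n,0))$, for $n\in\ell+6\Z$;
\item $(u,g)$ to $(u,g+(-b,a))$, for $g\in\Z^2$;
\item $(u,(0,n))$ to $(u',(0,n))$, for $n\in\Z$;
\item $(u',g)$ to $(u',g+(1,-1))$, for $g\in\Z^2$;
\item $(u',(n,0))$ to $(s',(n,0))$, for $n\in\Z$.
\end{itemize}
Each item is an edge rule. The lines traced in states $u$ and $u'$ meet each axis at most once. So the new vertices connect $(s,n)$ with $(s',an/b)$, for $n\in\ell+6\Z$, and create no other connections between configurations. Hence the initial and halting configurations are disconnected iff the machine does not halt. Now apply Lemma~\ref{l:coset}.\qed
\end{proof}

In dimension one the cosets are ordinary arithmetic progressions, and they let a machine read its position. We follow the method of G\"oller and Lohrey~\cite{GL} for one-counter processes.

\begin{theorem}\label{th:pspace}
If $\Gamma$ does not have few subpowers, then $\Sat_1(\Gamma)$ is \PSpace-complete.
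\end{theorem}
\begin{proof}
For the upper bound, form the graph of overlapping assignments to a window, as in Theorem~\ref{th:ptime}. We need a vertex that extends $\Psi$, can reach a cycle and can be reached from a cycle. This can be checked in polynomial space.

For the lower bound we use two known facts. First, for every $L\in\PSpace$ there are a deterministic finite automaton $\mathfrak A$, a polynomial $N=N(|w|)$, and a bit $f(w,n)$ computable in logarithmic space from $w$ and the $N$ binary digits of $n$, such that $w\in L$ iff $\mathfrak A$ accepts $f(w,0)\cdots f(w,2^N-1)$~\cite{GL,HLSVW}. Second, the digits of $n<2^N$ are computable in logarithmic space from its residues modulo the first $N$ primes~\cite{CDL}.

Given $w$, we build a deterministic walker on $\Z$, which starts at $0$. Its polynomially many states store a state of $\mathfrak A$ and a configuration of a logarithmic-space machine. At position $n$, it reads residues of $n$ in order to compute $f(w,n)$ and to test whether $n=2^N-1$. It then updates the state of $\mathfrak A$ and, if the test failed, moves to $n+1$. If the test succeeded, it either stops or, when $\mathfrak A$ accepts, enters a state $\mathit{acc}$ in which it moves left forever.

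Every step depends only on the state and on the position modulo one of the primes. So the steps are given by edge rules of polynomial size in unary. The initial vertex is connected to $(\mathit{acc},0)$ iff $w\in L$. It remains to use Lemma~\ref{l:coset} and the closure of \PSpace{} under complement.\qed
\end{proof}

\section{Conclusion}

One property of a finite language with equality, having few subpowers, governs periodic constraints with initial conditions in all dimensions. It separates \PTime{} from \PSpace-completeness on the line, and decidability from undecidability on every grid of higher dimension. In particular, if a subshift of finite type over $\Z^d$ is closed under a cellwise operation satisfying~\eqref{par}, then one can decide which finite patterns occur in it. To see this, apply Theorem~\ref{th:dec} to the relation formed by its patterns on a defining window. This covers subshifts over groups, quasigroups and lattices alike.

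Our procedure for $d\ge2$ relies on Dickson's lemma and compactness, and we give no bound on its running time. The lower bounds use equality between sites, so languages without equality remain to be classified. It would also be useful to extend the results to the eventualities that the temporal fragments of~\cite{AKRZ} express by box operators.

\begin{thebibliography}{99}
\bibitem{AMM} E. Aichinger, P. Mayr, R. McKenzie. On the number of finite algebraic structures. J. Eur. Math. Soc. 16, 2014.
\bibitem{AKRZ} A. Artale, R. Kontchakov, V. Ryzhikov, M. Zakharyaschev. The complexity of clausal fragments of LTL. LPAR, 2013.
\bibitem{Barto} L. Barto. Finitely related algebras in congruence modular varieties have few subpowers. J. Eur. Math. Soc. 20, 2018.
\bibitem{BK} L. Barto, M. Kozik. Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem. Log. Methods Comput. Sci. 8, 2012.
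\bibitem{BeK} P. B\'eaur, J. Kari. Decidability in group shifts and group cellular automata. MFCS, 2020.
\bibitem{Berger} R. Berger. The undecidability of the domino problem. Mem. AMS 66, 1966.
\bibitem{BIMMVW} J. Berman, P. Idziak, P. Markovi\'c, R. McKenzie, M. Valeriote, R. Willard. Varieties with few subalgebras of powers. Trans. AMS 362, 2010.
\bibitem{BCV} S. Bova, H. Chen, M. Valeriote. Generic expression hardness results for primitive positive formula comparison. Inf. Comput. 222, 2013.
\bibitem{Bulatov} A. Bulatov. A dichotomy theorem for nonuniform CSPs. FOCS, 2017.
\bibitem{ChenLin} C.-C. Chen, I-P. Lin. The computational complexity of satisfiability of temporal Horn formulas in propositional linear-time temporal logic. Inf. Process. Lett. 45, 1993.
\bibitem{Chen} H. Chen. Periodic constraint satisfaction problems: tractable subclasses. Constraints 10, 2005.
\bibitem{CDL} A. Chiu, G. Davida, B. Litow. Division in logspace-uniform NC$^1$. RAIRO Theor. Inform. Appl. 35, 2001.
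\bibitem{CM} A. Cuvelier, R. Morvan. A dichotomy theorem for homomorphism problems on automatic structures. arXiv:2602.18238, 2026.
\bibitem{DKS} T. Dent, K. Kearnes, \'A. Szendrei. An easy test for congruence modularity. Algebra Universalis 67, 2012.
\bibitem{Freedman} M. Freedman. $K$-sat on groups and undecidability. STOC, 1998.
\bibitem{FM} R. Freese, R. McKenzie. Commutator Theory for Congruence Modular Varieties. Cambridge University Press, 1987.
\bibitem{Geiger} D. Geiger. Closed systems of functions and predicates. Pacific J. Math. 27, 1968.
\bibitem{GL} S. G\"oller, M. Lohrey. Branching-time model checking of one-counter processes and timed automata. SIAM J. Comput. 42, 2013.
\bibitem{HLSVW} U. Hertrampf, C. Lautemann, T. Schwentick, H. Vollmer, K. Wagner. On the power of polynomial time bit-reductions. Structure in Complexity Theory, 1993.
\bibitem{HM} D. Hobby, R. McKenzie. The Structure of Finite Algebras. AMS, 1988.
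\bibitem{IMMVW} P. Idziak, P. Markovi\'c, R. McKenzie, M. Valeriote, R. Willard. Tractability and learnability arising from algebras with few subpowers. SIAM J. Comput. 39, 2010.
\bibitem{KS} K. Kearnes, \'A. Szendrei. Clones of algebras with parallelogram terms. Int. J. Algebra Comput. 22, 2012.
\bibitem{KiS} B. Kitchens, K. Schmidt. Periodic points, decidability and Markov subgroups. In: Dynamical Systems, LNM 1342, 1988.
\bibitem{Kozik} M. Kozik. Weak consistency notions for all the CSPs of bounded width. LICS, 2016.
\bibitem{MHRS} M. Marathe, H. Hunt, D. Rosenkrantz, R. Stearns. Theory of periodically specified problems: complexity and approximability. CCC, 1998.
\bibitem{Minsky} M. Minsky. Computation: Finite and Infinite Machines. Prentice-Hall, 1967.
\bibitem{Parikh} R. Parikh. On context-free languages. J. ACM 13, 1966.
\bibitem{ST} V. Salo, I. T\"orm\"a. On shift spaces with algebraic structure. CiE, 2012.
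\bibitem{Wang} H. Wang. Dominoes and the AEA case of the decision problem. Proc. Symp. Mathematical Theory of Automata, 1963.
\end{thebibliography}
\end{document}
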